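\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\sB}{\mathscr B}\newcommand{\sK}{\mathscr K}
\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}
\newcommand{\cc}{\mathfrak c}\newcommand{\er}{\mathfrak r}
\newcommand{\eC}{\mathfrak C}
\newcommand{\vt}{\vartheta}\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\Fa}{F_{\mathrm{ampl}}}\newcommand{\Fs}{F_{\mathrm{sing}}}
\newcommand{\AB}[1]{\langle#1\rangle}
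\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cls}{\overline{span}}

\begin{document}

\title{Representations of $\sB^a(E)$ without strictness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all unital representations, strict or not, of the algebra
$\sB^a(E)$ of a countably generated Hilbert module $E$ on a Hilbert module
of density less than the continuum. Each is the direct sum of an
amplification and a finite type I representation of the corona
$\sB^a(E)/\sK(E)$. Hence strictness is automatic precisely when the corona
has no nonzero finite-dimensional representation. The bound on the density
is optimal. We determine for which index sets the result extends to direct
sums of countably generated modules, and we show that it fails for general
$E$. As applications we obtain Eilenberg--Watts and Morita theorems with no
continuity hypothesis.
\end{abstract}

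\maketitle

\noindent
Let $E$ and $F$ be Hilbert modules over $C^*$-algebras $\cB$ and $\cC$.
Building on Rieffel's imprimitivity theorem \cite{Rie}, Muhly, Skeide and
Solel \cite[Theorem 1.4]{MSS} showed that every \emph{strict} unital
representation $\vt\colon\sB^a(E)\to\sB^a(F)$ is an amplification:
$F\cong E\odot F_\vt$ and $\vt(a)=a\odot\id$. When $E$ and $F$ are separable
Hilbert spaces, the continuity hypothesis is known to be superfluous
\cite{FF}. This note has two aims. The first is to find the representation
theorem for modules when no continuity is assumed. The second is to use it
to remove the continuity hypothesis from Blecher's \emph{Eilenberg--Watts
theorem} \cite{Ble} for countably generated modules.

Theorem \ref{main} achieves the first aim when $E$ is countably generated
and $F$ is separable or, more generally, has a dense subset of cardinality
less than $\cc=2^{\aleph_0}$. For \emph{every} unital representation $\vt$
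it gives a decomposition
\[
F\;\cong\;(E\odot F_\vt)\;\oplus\;\bigoplus_{n\ge1}\C^n\otimes G_n .
\]
On the first summand $\vt(a)$ is $a\odot\id$. On $\C^n\otimes G_n$ the
compact operators vanish, and $\sB^a(E)$ acts by $n\times n$ matrices with
entries in a commutative algebra. So finite-dimensional representations of
the corona are the only obstruction to automatic strictness (Corollary
\ref{auto}). There are none, for instance, if $E\cong E\oplus E$ or if $\cB$
is separable and $\mathcal Z$-stable. Unlike the strict theorem, ours needs
hypotheses on $E$ and $F$, and neither can be omitted. It fails when $F$ has
density $\cc$ (Example \ref{exF}), and it fails for general $E$, even over a
separable unital algebra (Example \ref{exE}). For separable $F$ the
decomposition extends to all direct sums of countably generated modules
indexed by a set $I$ exactly when $|I|$ is below every measurable cardinal
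(Theorem \ref{sums} and Remark \ref{meas}).

The closest earlier results known to us concern von Neumann algebras. They
go back to Feldman and Fell \cite{FF} and to Takemoto. In the form given by
Baudier, Braga, Farah, Vignati and Willett \cite[Theorem 1.8]{BBFVW}, they
say that all separable representations of a von Neumann algebra are normal,
unless it has a summand $M_n(Z)$ with $Z$ commutative and
infinite-dimensional. The algebra $\sB^a(E)$, however, is rarely a von
Neumann algebra, and it may have no nontrivial projections. For
\emph{isomorphisms} in the separable case, automatic strictness is due to
Brown \cite{Bro}; see also Anoussis and Todorov \cite{AT}. The main new
ingredient here is Proposition \ref{key}: a representation of the corona of
a $\sigma$-unital $C^*$-algebra on a Hilbert space of dimension less than
$\cc$ always generates a finite von Neumann algebra of type I.

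The Eilenberg--Watts theorems in \cite{Ble} and \cite{MSS}, and their
extension to $C^*$-categories by Pander Maat \cite{PM}, assume that the
functor is strongly continuous on bounded sets. In the second section we
show that this is automatic for countably generated modules over separable
algebras (Theorem \ref{EW}). For equivalences, $\sigma$-unital algebras
suffice (Theorem \ref{Morita}). On the category of \emph{all} Hilbert
modules, by contrast, even an equivalence need not be given by a tensor
product (Example \ref{refl}).

\section{Representations}

We use the notation of \cite{MSS} and refer to \cite{Lan} for Hilbert
modules. Thus $\odot$ is the completed interior tensor product, $xy^*$ is
the operator $z\mapsto x\AB{y,z}$, and $E^*$ is the dual correspondence. A
\textbf{\emph{representation}} of a unital $C^*$-algebra on $F$ is a unital
$*$-homomorphism into $\sB^a(F)$. For a representation $\vt$ of $\sB^a(E)$
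put
\[
\Fa=\cls\vt(\sK(E))F,\qquad \Fs=\{y\in F:\vt(\sK(E))y=0\}.
\]
Both submodules are invariant, and $\vt$ is strict if and only if $\Fa=F$.
Let $F_\vt=E^*\odot\Fa$. By \cite[Theorem 1.4]{MSS}, the formula
\begin{equation}\label{u}
x_1\odot(x_2^*\odot y)\longmapsto\vt(x_1x_2^*)y
\end{equation}
defines a unitary $E\odot F_\vt\to\Fa$ that carries $a\odot\id$ to the
restriction of $\vt(a)$.

The algebra $\sB^a(E)$ is the multiplier algebra $M(\sK(E))$, and $\sK(E)$
is $\sigma$-unital if and only if $E$ is countably generated. A
$\sigma$-unital algebra $\cA$ has a strictly positive element $h$ and an
approximate unit $(e_n)$ of positive contractions with $e_{n+1}e_n=e_n$. We
keep these letters throughout. A bounded sequence $(b_n)$ in $M(\cA)$
converges strictly as soon as $(b_nh)$ and $(hb_n)$ converge in norm.

A $C^*$-algebra is an \textbf{\emph{$SAW^*$-algebra}} if for any two
orthogonal positive elements $a,b$ it contains a positive contraction $e$
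with $ea=0$ and $eb=b$. The corona $M(\cA)/\cA$ of a $\sigma$-unital algebra
is an $SAW^*$-algebra \cite[Theorem 13]{Ped}. So are its quotients, because
orthogonal pairs of positive elements lift.

The \emph{density} of a metric space is the least cardinality of a dense
subset. We call a representation $\vt$ of $\cD$ on $F$
\textbf{\emph{small}} if every orbit $\vt(\cD)y$ has density less than
$\cc$. In particular, every representation on a module of density less than
$\cc$ is small. An orbit of a small representation cannot contain $\cc$
vectors whose mutual distances are bounded away from zero. For $y\in F$ put
\[
K_y=\{\psi(\AB{y,\vt(\cdot)y}):\psi\text{ a state of }\cC\}\subset\cD^*.
\]
Then
\begin{equation}\label{sup}
\|\vt(a)y\|^2=\sup_{\vp\in K_y}\vp(a^*a).
\end{equation}
Hence the dimension of the GNS space of any $\vp\in K_y$ is at most the
density of the orbit of $y$.

\begin{thm}[Representation theorem]\label{main}
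Let $E$ be a countably generated Hilbert $\cB$-module, let $F$ be a Hilbert
$\cC$-module, and let $\vt\colon\sB^a(E)\to\sB^a(F)$ be a unital
$*$-homomorphism. Suppose that $F$ has density less than $\cc$, or merely
that $\vt$ is small. Then:
\begin{enumerate}
\item $F=\Fa\oplus\Fs$. Under \eqref{u}, therefore,
$F=(E\odot F_\vt)\oplus\Fs$ and
$\vt(a)=(a\odot\id)\oplus\vt_{\mathrm{sing}}(a)$, where
$\vt_{\mathrm{sing}}$ vanishes on $\sK(E)$.
\item There are Hilbert $\cC$-modules $G_n$, possibly zero, and unital
commutative subalgebras $Z_n\subset\sB^a(G_n)$ that are $W^*$-algebras, such
that
\[
\Fs\cong\bigoplus_{n\ge1}\C^n\otimes G_n
\]
and the range of $\vt_{\mathrm{sing}}$ is a $\sigma$-weakly dense subalgebra
of $\prod_nM_n(Z_n)$.
\item If $F$ is separable, then the range of $\vt_{\mathrm{sing}}$ is itself
a finite $AW^*$-algebra of type \textup{I}.
\end{enumerate}
\end{thm}

\begin{rem}
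The proof produces a large orbit whenever one of the conclusions fails. For
the second assertion we attach multipliers to the nodes of the binary tree
and glue them along each of the $\cc$ branches. Counting branches is the
classical way to see that the Calkin algebra has no separable
representation. Gluing with a quasicentral approximate unit is familiar from
Kasparov's technical theorem; see also \cite{FH}. This suffices to exclude
type $\mathrm{II}_1$, once we know that the range is an $AW^*$-algebra. In
the properly infinite case the available relations hold only approximately,
and on a single vector. There we glue with differences of resolvents, which
turn estimates in one state into estimates in norm.
\end{rem}

The first lemma is a variant of the usual Phillips-type argument.

\begin{lem}\label{split}
Let $\cA$ be $\sigma$-unital and let $\vt$ be a small representation of
$M(\cA)$ on $F$. Then $\vt(e_n)$ converges pointwise on $F$ to a projection
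in $\sB^a(F)$ with range $\cls\vt(\cA)F$ and kernel $\{y:\vt(\cA)y=0\}$.
\end{lem}

\begin{proof}
Suppose that $(\vt(e_n)y)$ is not Cauchy. Then there are $\delta>0$ and
$i_1<j_1<i_2<j_2<\cdots$ such that $d_k=e_{j_k}-e_{i_k}$ satisfies
$\|\vt(d_k)y\|\ge\delta$. The $d_k$ are mutually orthogonal positive
contractions, and each $e_n$ annihilates almost all of them. So
$d_T=\sum_{k\in T}d_k$ converges strictly for every $T\subset\N$. If $k$
lies in exactly one of $T$ and $T'$, then $(d_T-d_{T'})^2\ge d_k^2$, whence
$\|\vt(d_T)y-\vt(d_{T'})y\|\ge\delta$. This contradicts smallness.

The pointwise limit of the $\vt(e_n)$ therefore exists. It is self-adjoint,
takes values in $\cls\vt(\cA)F$, and is the identity on that submodule. The
assertions follow.
\end{proof}

We do not claim the next lemma as new; compare \cite{Ped} and \cite{CMY}.

\begin{lem}\label{AW}
A unital $C^*$-subalgebra $\cD$ of a $\sigma$-finite von Neumann algebra is
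an $AW^*$-algebra if it is an $SAW^*$-algebra.
\end{lem}

\begin{proof}
Let $R$ be the right annihilator in $\cD$ of a subset $T\subset\cD$. In a
$\sigma$-finite von Neumann algebra the supremum of a family of projections
is the supremum of a countable subfamily. So there are norm convergent sums
$a=\sum\lambda_nt_n^*t_n$ and $b=\sum\mu_nr_nr_n^*$, with positive
coefficients, $t_n\in T$ and $r_n\in R$, whose supports dominate those of
all $t^*t$ $(t\in T)$ and of all $rr^*$ $(r\in R)$, respectively. As $ab=0$,
there is a positive $e\in\cD$ with $ea=0$ and $eb=b$. Then $e\in R$, and
$er=r$ for all $r\in R$. Thus $e$ is a projection and $R=e\cD$.
\end{proof}

\begin{lem}\label{orth}
Let $\pi$ be a representation of a unital $C^*$-algebra $\cD$ on a Hilbert
space $H\ne0$ such that $\cN=\pi(\cD)''$ is properly infinite, and let
$\ve_k>0$ $(k\ge1)$. Then there are a unit vector $\xi\in H$ and
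contractions $x_k\in\cD$ with
\[
x_j^*x_k=0\quad(j\ne k),\qquad \AB{\xi,\pi(1-x_k^*x_k)\xi}\le\ve_k .
\]
\end{lem}

\begin{proof}
Fix a unit vector $\eta$. If $B$ is a hereditary subalgebra of $\cD$, the
weak closure of $\pi(B)$ is $p_B\cN p_B$ for a projection $p_B\in\cN$. Say
that $B$ is \emph{large over} a central projection $z$ if $z'p_B$ is
infinite for every nonzero central projection $z'\le z$. Starting with
$B_0=\cD$ and $z_0=1$, we construct decreasing hereditary subalgebras $B_k$,
decreasing central projections $z_k$ and contractions $x_k$ such that $B_k$
is large over $z_k$ and
\begin{gather}
x_kx_k^*\in B_{k-1},\qquad B_kx_k=0,\qquad
\|(z_{k-1}-z_k)\eta\|^2\le2^{-k-1},\label{ind1}\\
\AB{z_{k-1}\eta,\pi(1-x_k^*x_k)z_{k-1}\eta}\le\ve_k/2.\label{ind2}
\end{gather}

Write $B=B_{k-1}$, $p=p_B$, $z=z_{k-1}$ and $n=2^{k+1}$. The support
$s\in\cN$ of the vector functional of $z\eta$ is $\sigma$-finite and lies
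under $z$, while $zp$ is properly infinite with central support $z$. By
comparison \cite[Theorem 6.3.4]{KR}, there are partial isometries
$v_1,\dots,v_n\in\cN$ with initial projection $s$ and mutually orthogonal
final projections under $p$. By Kaplansky's density theorem we can
approximate $\sum_ii\,v_iv_i^*$ strongly by $\pi(b)$ with $b\in B$,
$0\le b\le n$, and each $v_i$ by $\pi(w_i)$ with $w_i\in\cD$ a contraction.

Choose continuous functions $f_i,g_i\colon\mathbb R\to[0,1]$, supported in
$[i-\frac13,i+\frac13]$, with $f_i(i)=1$ and $g_if_i=f_i$. Put
$y_i=f_i(b)w_i$ and $a_i=g_i(b)\in B$. Functional calculus is strongly
continuous on bounded sets, so $\pi(y_i)z\eta$ approximates $v_iz\eta$, a
vector of norm $\|z\eta\|$. Fix $b$ and the $w_i$ so that every $y_i$
satisfies \eqref{ind2} in place of $x_k$. Note that $y_iy_i^*\in B$.

The hereditary subalgebra $B^{(i)}=\overline{(1-a_i)B(1-a_i)}$ of $B$
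annihilates $y_i$. Its projection $q_i$ is the support of $p-\pi(a_i)$. For
$i\ne j$ we have $\pi(a_i+a_j)\le p$, and so $q_i\vee q_j=p$. Let $z^{(i)}$
be the largest central projection under $z$ for which $z^{(i)}q_i$ is
finite. For $i\ne j$ the projection $z^{(i)}z^{(j)}p$ is finite, which
forces $z^{(i)}z^{(j)}=0$. Hence $\|z^{(i)}\eta\|^2\le1/n$ for some $i$.
Taking $x_k=y_i$, $B_k=B^{(i)}$ and $z_k=z-z^{(i)}$ completes the induction.

For $j<k$ we have $x_kx_k^*\in B_j$, so $x_k^*x_j=0$. Finally
$z_\infty=\inf z_k$ satisfies $\|z_\infty\eta\|^2\ge\frac12$ by
\eqref{ind1}. Since $z_\infty$ is central, \eqref{ind2} shows that
$\xi=z_\infty\eta/\|z_\infty\eta\|$ has the required property.
\end{proof}

\begin{prop}\label{key}
Let $\cA$ be $\sigma$-unital, and let $\pi$ be a representation of $M(\cA)$
on a Hilbert space $H$ with $\pi(\cA)=0$ and $\dim H<\cc$. Then
$\cN=\pi(M(\cA))''$ is finite and of type \textup{I}.
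\end{prop}

\begin{proof}
Suppose not. After cutting down by a central projection, we may assume that
$\cN$ is nonzero and is either properly infinite, or $\sigma$-finite and of
type $\mathrm{II}_1$. Below, $t$ ranges over the nonempty finite binary
words and $|t|$ is the length of $t$. For $\alpha\in\{0,1\}^\N$, the initial
word of length $n$ is denoted by $\alpha|n$.

\emph{Case 1: $\cN$ is properly infinite.} Lemma \ref{orth} gives a vector
state $\vp=\AB{\xi,\pi(\cdot)\xi}$ and contractions $x_t\in M(\cA)$ with
$x_t^*x_{t'}=0$ for $t\ne t'$ and $\vp(1-x_t^*x_t)\le64^{-|t|}$. For
$n\ge1$ put
\[
c_n=h+\sum_{|t|=n}(1-x_t^*x_t+x_t^*hx_t),\qquad
R_n=\Bigl(1+\sum_{m=1}^n4^mc_m\Bigr)^{-1}.
\]
The $R_n$ decrease, so we may put $g_n=(R_n-R_{n+1})^{1/2}$. As $\vp$
vanishes on $\cA$, we have $\vp(c_n)\le32^{-n}$. The inequality
$(1+c)^{-1}\ge1-c$ for $c\ge0$ then gives
\begin{equation}\label{state}
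\vp(R_n)\ge1-\sum_{m\ge1}8^{-m}=\tfrac67 .
\end{equation}
On the other hand, if $0\le c\le c_n$, then $g_n^2\le R_n$ and
$4^nc\le R_n^{-1}$ give
\begin{equation}\label{norm}
\|g_ncg_n\|\le\|c^{1/2}R_nc^{1/2}\|=\|R_n^{1/2}cR_n^{1/2}\|\le4^{-n}.
\end{equation}
Taking $c=h$ shows that $R_n\to0$ strictly and that
$\|g_nh^{1/2}\|\le2^{-n}$. Taking $c=x_t^*hx_t$ shows that
$\|h^{1/2}x_tg_n\|\le2^{-n}$ for $|t|=n$. The partial sums of
\[
X_\alpha=\sum_{n\ge1}x_{\alpha|n}\,g_n
\]
are contractions, because the $x_t$ have orthogonal ranges and
$\sum_{n\le l} g_n^2\le1$ for every $l$. By the two estimates just obtained,
the series converges strictly.

Let $\alpha\ne\beta$, and let $m$ be least with $\alpha|m\ne\beta|m$. Using
orthogonality of the ranges, and then \eqref{norm} with $c=1-x_t^*x_t$, we
find
\begin{align*}
(X_\alpha-X_\beta)^*(X_\alpha-X_\beta)
&=\sum_{n\ge m}g_n\bigl(x_{\alpha|n}^*x_{\alpha|n}
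   +x_{\beta|n}^*x_{\beta|n}\bigr)g_n\\
&\ge\sum_{n\ge m}2(g_n^2-4^{-n})\;\ge\;2R_m-\tfrac23 ,
\end{align*}
the sums being strict. The resulting inequality holds in $M(\cA)$, so we
may apply $\vp$ to it. By \eqref{state},
$\|\pi(X_\alpha)\xi-\pi(X_\beta)\xi\|\ge1$. This contradicts $\dim H<\cc$.

\emph{Case 2: $\cN$ is $\sigma$-finite of type $\mathrm{II}_1$.} By Lemma
\ref{AW}, $\cD=\pi(M(\cA))$ is an $AW^*$-algebra. It has no nonzero abelian
projection, since such a projection would be abelian in $\cN$. So every
projection of $\cD$ is the sum of two equivalent ones \cite[\S19]{Ber}, and
$\cD$ contains a unital copy of the CAR algebra. In particular, it contains
pairwise anticommuting self-adjoint unitaries indexed by the words $t$. Lift
them to self-adjoint contractions $x_t\in M(\cA)$. Let $\cS$ be the
$C^*$-algebra generated by $1$, $h$ and the $x_t$, and let
$J=\cS\cap\ker\pi$. Then $d^2-2\in J$ whenever $d=x_t-x_{t'}$ with
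$t\ne t'$.

Choose an approximate unit $(u_n)$ of $J$ that is quasicentral in $\cS$ and
satisfies $u_{n+1}u_n=u_n$. Since $h\in J$, it converges strictly to $1$ in
$M(\cA)$. For $d$ as above and $g=(u_j-u_i)^{1/2}$, both $gd-dg$ and
$g(d^2-2)g$ tend to $0$ in norm as $j>i\to\infty$. After passing to a
subsequence, therefore, the elements $g_n=(u_{n+1}-u_n)^{1/2}\in J$ satisfy
\begin{equation}\label{cliff}
\bigl\|\bigl(g_n(x_t-x_{t'})g_n\bigr)^2-2g_n^4\bigr\|\le2^{-n}
\qquad(t\ne t',\ |t|=|t'|=n).
\end{equation}
We have $g_mg_n=0$ for $|m-n|\ge2$, and each $u_j$ annihilates almost all
$g_n$. If $P$ is the set of even or of odd positive integers, it follows
that
\[
G=\sum_{n\in P}g_n^2\qquad\text{and}\qquad
X_\alpha=\sum_{n\in P}g_nx_{\alpha|n}g_n
\]
converge strictly. The two choices of $G$ add up to $1-u_1$, so we can
choose $P$ and $\xi\in H$ with $\pi(G)\xi\ne0$. For $\alpha\ne\beta$,
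\[
(X_\alpha-X_\beta)^2-2G^2
=\sum_{n\in P}\Bigl[\bigl(g_n(x_{\alpha|n}-x_{\beta|n})g_n\bigr)^2
 -2g_n^4\Bigr].
\]
The terms lie in $J$, and by \eqref{cliff} the series converges in norm.
Hence $\pi(X_\alpha-X_\beta)^2=2\pi(G)^2$. The vectors $\pi(X_\alpha)\xi$
are thus at mutual distance $\sqrt2\,\|\pi(G)\xi\|$, again a contradiction.
\end{proof}

To pass from Hilbert spaces to modules, we need the projections of the
generated von Neumann algebra to act on $F$ itself. Call a representation
$\vt$ of $\cD$ on $F$ \textbf{\emph{exhaustive}} if $\vt(a_n)y\to0$ for
every $y\in F$ and every sequence of mutually orthogonal self-adjoint
contractions $a_n\in\cD$. We use two results on a bounded set
$K\subset\cD^*$. By Pfitzner's theorem \cite[Theorem 1]{Pfi}, $K$ is
relatively weakly compact if $\sup_{\vp\in K}|\vp(a_n)|\to0$ for every such
sequence. In that case Akemann's theorem \cite{Ake} (see also
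\cite[Theorem III.5.4]{Tak}) provides a positive $\omega_0\in\cD^*$ such
that, for $a$ in the unit ball of $\cD^{**}$,
\begin{equation}\label{ake}
\sup_{\vp\in K}|\vp(a)|\to0\quad\text{as}\quad\omega_0(a^*a+aa^*)\to0 .
\end{equation}

\begin{lem}\label{normal}
Let $\vt$ be a representation of a unital $C^*$-algebra $\cD$ on $F$.
\begin{enumerate}
\item If $\cD$ is an $SAW^*$-algebra and $\vt$ is small, then $\vt$ is
exhaustive.
\item If $\vt$ is exhaustive, then $\vt(\cD)$ is $\sigma$-weakly dense in a
$W^*$-algebra $\cN\subset\sB^a(F)$ on which the functionals
$\psi(\AB{y,\cdot\,y})$ are normal. Bounded $\sigma$-strongly convergent
nets in $\cN$ converge pointwise in the norm of $F$.
\item If $\vt$ is exhaustive and $y\in F$, there is $\omega\in K_y$ such
that $\|\vt(a)y\|\to0$ as $\omega(a^*a)\to0$ with $\|a\|\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise there is a sequence as in the definition with
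$\|\vt(a_n)y\|\ge\delta>0$ for all $n$. For $T\subset\N$, apply the $SAW^*$
property to $\sum_{n\notin T}2^{-n}a_n^2$ and $\sum_{n\in T}2^{-n}a_n^2$.
We obtain $e_T\in\cD$ such that $a_ne_T$ equals $a_n$ for $n\in T$ and $0$
for $n\notin T$. If $n$ lies in exactly one of $T$ and $T'$, then
$\|\vt(e_T-e_{T'})y\|\ge\|\vt(a_n)y\|\ge\delta$. This contradicts smallness.

(2) As $|\vp(a)|\le\|y\|\,\|\vt(a)y\|$ for $\vp\in K_y$, the two theorems
apply to $K_y$. Given $a\in\cD^{**}$, choose a bounded net $a_\lambda\in\cD$
converging to $a$ $\sigma$-strongly$^*$. By \eqref{sup} and \eqref{ake}, the
nets $\vt(a_\lambda)y$ and $\vt(a_\lambda^*)y$ are Cauchy for every $y$.
Their limits define an operator $\bar\vt(a)\in\sB^a(F)$ and its adjoint. If
$\vp\in K_y$ comes from the state $\psi$, then
$\psi(\AB{y,\bar\vt(a)y})=\vp(a)$. By polarization, $\bar\vt(a)$ does not
depend on the net, and the kernel of $\bar\vt$ is $\sigma$-weakly closed.
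Taking products of approximating nets shows that $\bar\vt$ is a
$*$-homomorphism. So $\cN=\bar\vt(\cD^{**})$ is isomorphic to a direct
summand of $\cD^{**}$. Equation \eqref{sup} holds for $\bar\vt$, and
together with \eqref{ake} it gives the assertion about nets.

(3) The supports of the $\vp\in K_y$ lie under that of $\omega_0$. Their
supremum $s$ is therefore $\sigma$-finite, and so it is the support of a
countable convex combination $\omega$ of elements of $K_y$. We have
$\omega\in K_y$ and $\bar\vt(s)y=y$. If $\|a_n\|\le1$ and
$\omega(a_n^*a_n)\to0$, then $a_ns\to0$ $\sigma$-strongly. Hence
$\vt(a_n)y=\bar\vt(a_ns)y\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Lemma \ref{split} for $\cA=\sK(E)$.

For the second, regard $\vt_{\mathrm{sing}}$ as a small representation of
the corona. By Lemma \ref{normal} it is exhaustive, and its range $\cD$ is
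$\sigma$-weakly dense in a $W^*$-algebra $\cN\subset\sB^a(\Fs)$. The GNS
representations of the functionals in the sets $K_y$ $(y\in\Fs)$ form a
faithful family of normal representations of $\cN$ on spaces of dimension
less than $\cc$. By Proposition \ref{key}, $\cN$ is finite of type I. Write
$\cN=\prod_nM_n(Z_n)$ with $Z_n$ commutative. By Lemma \ref{normal}(2), the
units of the summands add up to the identity pointwise on $\Fs$. The matrix
units of $M_n(Z_n)$ identify the range of its unit with $\C^n\otimes G_n$,
where $G_n$ is the range of the first diagonal matrix unit.

If $F$ is separable, so is $\sK(\Fs)$, and $\sB^a(\Fs)$ acts faithfully on a
separable Hilbert space. By Lemma \ref{AW}, $\cD$ is an $AW^*$-algebra. It
is finite because $\cN$ is. A nonzero summand of $\cD$ without nonzero
abelian projections would contain the CAR algebra unitally. So would a
nonzero corner of $\cN$, which is impossible since every such corner has a
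finite-dimensional representation. Hence $\cD$ is of type I.
\end{proof}

\begin{ex}
Every algebra allowed by Theorem \ref{main}(3) occurs, already for the
module $E=\cB=\bigoplus_nM_n(c_0)$. A finite $AW^*$-algebra of type I that
acts faithfully on a separable Hilbert space has the form $\prod_nM_n(Y_n)$,
where each $Y_n$ is a commutative $AW^*$-algebra generated by at most $\cc$
projections. An independent family of $\cc$ subsets of $\N$ gives a unital
copy of $C(\{0,1\}^\cc)$ in $\ell^\infty/c_0$, and this copy maps onto
$Y_n$. The map extends to a homomorphism on $\ell^\infty/c_0$, because
commutative $AW^*$-algebras are injective among unital commutative
$C^*$-algebras \cite{Gle}. We obtain a surjection of
$\sB^a(E)=\prod_nM_n(\ell^\infty)$ onto $\prod_nM_n(Y_n)$ that vanishes on
$\sK(E)$.
\end{ex}

\begin{cor}[Automatic strictness]\label{auto}
For a countably generated Hilbert module $E$ the following are equivalent:
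\begin{enumerate}
\item Every small representation of $\sB^a(E)$ on a Hilbert module is
strict, and hence is an amplification.
\item $\sB^a(E)/\sK(E)$ has no nonzero finite-dimensional representation.
\end{enumerate}
If these conditions hold, then a representation of $\sB^a(E)$ on $F$ is
strict also whenever $\dim(F\odot H)<\cc$ for every irreducible
representation of $\cC$ on a Hilbert space $H$.
\end{cor}

\begin{proof}
Clearly (1) implies (2). If a small representation is not strict, then some
$G_n$ in Theorem \ref{main} is nonzero, and a character of $Z_n$ gives a
representation of the corona on $\C^n$.

For the last assertion, let $\vt$ be a representation on $F$ that is not
strict. The right ideal $\cls\vt(\sK(E))\sK(F)$ of $\sK(F)$ is proper, so a
pure state vanishes on it. By the imprimitivity theorem \cite{Rie}, the GNS
space of this state is $F\odot H$ for an irreducible representation of $\cC$
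on $H$. Its cyclic vector is annihilated by $\vt(\sK(E))\odot\id$,
contradicting (1).
\end{proof}

The last assertion covers, for example, all countably generated modules over
commutative algebras $\cC$ of any size.

\begin{cor}\label{cases}
A countably generated Hilbert $\cB$-module $E$ satisfies the conditions of
Corollary \ref{auto} in each of the following cases:
\begin{enumerate}
\item $E\cong E\oplus E$.
\item $\cB$ is separable and absorbs the Jiang--Su algebra $\mathcal Z$.
\item $\cB$ is nowhere scattered \textup{(}no nonzero ideal of a quotient is
elementary\textup{)}, and has real rank zero or finite nuclear dimension.
\end{enumerate}
\end{cor}

\begin{proof}
In each case $\sB^a(E)$ itself has no nonzero finite-dimensional
representation. In case (1) it contains two isometries with orthogonal
ranges. In the other cases the hypotheses pass to $\sK(E)$, which is a
hereditary subalgebra of $\cB\otimes\sK(\ell^2)$; for (2) see
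\cite[\S3]{TW}. In case (2), therefore, $\sB^a(E)$ contains $\mathcal Z$
unitally. In case (3) we apply Vilalta's theorem \cite{Vil}: a
$\sigma$-unital nowhere scattered algebra of real rank zero or finite
nuclear dimension has a nowhere scattered multiplier algebra.
\end{proof}

\begin{rem}
It is not enough that $\sK(E)$ have no finite-dimensional representations.
Robert and R{\o}rdam \cite{RR} constructed simple unital
infinite-dimensional algebras $\cA_k$ such that
$M(\bigoplus_k\cA_k)=\prod_k\cA_k$ has a character.
\end{rem}

We now turn to the hypotheses of Theorem \ref{main}.

\begin{ex}\label{exF}
The bound $\cc$ is optimal for both (1) and (2). Let $E=\ell^2$. For the
action of $\sB(\ell^2)$ on the module $F=\cC=\sB(\ell^2)$, which has density
$\cc$, the submodule $\Fa=\sK(\ell^2)$ is not complemented. A cyclic
representation of the Calkin algebra acts on a Hilbert space of dimension at
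most $\cc$ and generates a properly infinite von Neumann algebra.
\end{ex}

\begin{ex}\label{exE}
For general $E$, \emph{every} separable unital $C^*$-algebra $\cD$ is a
quotient of a corona $\sB^a(E)/\sK(E)$. So the singular part can be of any
type. Indeed, take $E=\cB=C_0([0,\omega_1),\cD)$, which is generated by
$\aleph_1$ elements. Its corona is $\cD$, because continuous functions from
$[0,\omega_1)$ to a metric space are eventually constant.

This happens even with $\cB$ separable and unital. Ghasemi and Koszmider
\cite{GK} constructed an algebra $\cA$ with
$\sK(\ell^2)\subset\cA\subset\sB(\ell^2)$,
$\cA/\sK(\ell^2)\cong\sK(\ell^2(\cc))$ and $M(\cA)=\cA+\C1$. Let $p\in\cA$
be a projection lifting a minimal projection of the quotient. It is full,
and $p\cA p=\sK(p\ell^2)+\C p$. So $E=(\cA\otimes\cD)(p\otimes1)$ is a
module over the separable unital algebra $\cB=p\cA p\otimes\cD$, with
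$\sK(E)=\cA\otimes\cD$.

Represent $\cD$ faithfully on a separable Hilbert space $L$ with a fixed
orthonormal basis. The countably many matrix entries of a multiplier $m$ of
$\cA\otimes\cD$ lie in $M(\cA)$. Hence the entries of its image $\bar m$ in
$M(\sK(\ell^2(\cc))\otimes\cD)$ are compact perturbations of scalars. For
all but countably many basis vectors $\delta_\gamma\in\ell^2(\cc)$, the
subspace $\delta_\gamma\otimes L$ therefore reduces $\bar m$, and $\bar m$
acts on it as an operator $\chi(m)\in\cD$ independent of $\gamma$. The map
$\chi$ is a $*$-homomorphism, it vanishes on $\sK(E)$, and
$\chi(1\otimes d)=d$.
\end{ex}

Direct sums of countably generated modules behave much better. They include
all Hilbert spaces, and all modules $\ell^2(I,\cB)$ with $\cB$
$\sigma$-unital. For them the only obstruction is set-theoretic. Measurable
cardinals play a similar role for states on $\sB(H)$; see \cite{BW}.

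\begin{thm}\label{sums}
Let $I$ be a set and let $\kappa<\cc$ be an infinite cardinal. The following
are equivalent:
\begin{enumerate}
\item[(a)] Assertions \textup{(1)} and \textup{(2)} of Theorem \ref{main}
hold for every direct sum $E=\bigoplus_{i\in I}E_i$ of countably generated
Hilbert modules and every representation of $\sB^a(E)$ whose orbits have
density at most $\kappa$.
\item[(b)] There is no countably additive probability measure $\mu$, defined
on all subsets of $I$ and vanishing on points, with $\dim L^2(\mu)\le\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
If such a measure exists, take $\cB=c_0(I)$ and $E=c_0(I,\ell^2)$. The
pointwise action of $\sB^a(E)=\prod_I\sB(\ell^2)$ on $L^2(\mu;\ell^2)$
vanishes on $\sK(E)$ and generates a properly infinite algebra. So (a)
fails.

Now assume (b), and let $E$ and $\vt$ be as in (a). For $T\subset I$ let
$p_T\in\ell^\infty(I)\subset\sB^a(E)$ be the projection onto
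$\bigoplus_{i\in T}E_i$. Lemma \ref{normal} applies to the restriction of
$\vt$ to $\ell^\infty(I)$. In particular, $\sum_i\vt(p_i)$ converges
pointwise on $F$. Lemma \ref{split} gives projections $P_i\le\vt(p_i)$ onto
$\cls\vt(\sK(E_i))F$, and $\sum_iP_i$ then converges pointwise as well. Its
range is $\Fa$, since $\bigoplus_i\sK(E_i)$ contains an approximate unit of
$\sK(E)$. This proves (1). From now on we assume that $F=\Fs$.

\emph{Claim.} Let $\cS\subset\sB^a(E)$ be a separable unital
$C^*$-subalgebra, let $y\in F$ and let $\ve>0$. There is a projection
$Q\in\sB^a(F)$ commuting with $\vt(\cS)$ such that $\|y-Qy\|\le\ve$, the
action of $\cS$ on $QF$ is exhaustive, and
$QF\cong\bigoplus_k\C^k\otimes G_k$, with $\cS$ acting on the $k$th summand
by matrices over a commutative algebra.

By Lemma \ref{normal}(3) for $\ell^\infty(I)$, there are $\omega\in K_y$ and
$\delta>0$ such that $\omega(p_T)<\delta$ implies $\|\vt(p_T)y\|\le\ve$. The
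relation $p_j\cS p_i\ne0$ is symmetric. Each $i$ is related to only
countably many $j$, because $\cS$ is separable and $E_i$ is countably
generated. Thus $I$ is partitioned into countable blocks whose projections
commute with $\cS$. Choose a countable set $I_0\subset I$ that maximizes
$\omega(p_{I_0})$ among all countable subsets. We may take it to be a union
of blocks.

On the set $\Lambda$ of the remaining blocks, $\omega$ induces a finitely
additive measure $\nu$ that vanishes on points. Its countably additive part
is
\[
\mu(T)=\inf\Bigl\{\sum_{k\ge1}\nu(T_k):T=\bigsqcup_{k\ge1}T_k\Bigr\}
\qquad(T\subset\Lambda).
\]
Since $\mu\le\nu$, equation \eqref{sup} gives $\dim L^2(\mu)\le\kappa$. As
$\Lambda$ embeds in $I$, condition (b) forces $\mu=0$. So $I\setminus I_0$
is partitioned into unions of blocks $I_1,I_2,\dots$ with
$\sum_{k\ge1}\omega(p_{I_k})<\delta$. The algebra
\[
\cA=\sK(p_{I_0}E)\oplus\bigoplus_{k\ge1}p_{I_k}\cS
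\]
is $\sigma$-unital, and
$M(\cA)=\sB^a(p_{I_0}E)\oplus\prod_{k\ge1}p_{I_k}\cS$ lies between $\cS$ and
$\sB^a(E)$. Apply Theorem \ref{main} to the restriction of $\vt$ to
$M(\cA)=\sB^a(\cA)$, and let $Q$ be the projection onto its singular part.
Since $\vt$ vanishes on $\sK(E)$,
\[
\|y-Qy\|=\lim_n\|\vt(p_{I_1\cup\dots\cup I_n})y\|\le\ve .
\]
The other properties follow from Theorem \ref{main}(2) and Lemma
\ref{normal}(1). This proves the claim.

If $(a_n)$ is a sequence of mutually orthogonal self-adjoint contractions,
the claim, applied to an algebra $\cS$ containing them, gives
$\limsup\|\vt(a_n)y\|\le\ve$. So $\vt$ is exhaustive, and Lemma
\ref{normal}(2) provides a $W^*$-algebra $\cN$. As in the proof of Theorem
\ref{main}, it remains to show that $\cN$ is finite of type I.

Let $z\in\cN$ be a central projection such that $z\cN$ has no nonzero finite
type I summand, and let $y\in zF$. For a $C^*$-algebra $\cD$, let $J_n(\cD)$
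be the closed ideal generated by the values of the standard polynomial of
degree $2n$. By the Amitsur--Levitzki theorem, this multilinear polynomial
vanishes on $M_k$ precisely when $k\le n$. Every nonzero summand of $z\cN$
contains a copy of $M_{n+1}$, so $z\vt(J_n(\sB^a(E)))$ is $\sigma$-weakly
dense in $z\cN$. Using approximate units, we find contractions
$a_n\in J_n(\sB^a(E))$ with $\vt(a_n)y\to y$. Choose a separable $\cS$ with
$a_n\in J_n(\cS)$ for all $n$, and apply the claim. Then $\vt(a_n)$ vanishes
on $\C^k\otimes G_k$ for $k\le n$. Hence $Qy=\lim_n\vt(a_n)Qy=0$, and
$\|y\|\le\ve$. As $\ve$ and $y$ were arbitrary, $z=0$.
\end{proof}

\begin{rem}\label{meas}
For $\kappa=\aleph_0$, condition (b) says exactly that $|I|$ is smaller than
every measurable cardinal. Indeed, Gitik and Shelah \cite{GS} showed that an
atomless probability measure defined on all subsets of a set has a
nonseparable measure algebra. So a measure as in (b) has an atom, which
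yields a countably complete free ultrafilter. Conversely, such an
ultrafilter is a measure as in (b). In particular, the criterion of
Corollary \ref{auto} remains valid for direct sums over these index sets and
representations on separable modules.
\end{rem}

\section{Functors}

In this section $\cB$ is $\sigma$-unital. Let $\eC^*_\cB$ be the category of
Hilbert $\cB$-modules and adjointable maps, and let $\eC^\sigma_\cB$ be the
full subcategory of countably generated modules. A
\textbf{\emph{$*$-functor}} is a linear functor that preserves adjoints; no
continuity is assumed. A correspondence $F$ from $\cB$ to $\cC$ defines a
$*$-functor $\er_F$ by $\er_F(E)=E\odot F$ and $\er_F(a)=a\odot\id_F$.

By Kasparov's stabilization theorem \cite[Theorem 6.2]{Lan}, the standard
module satisfies $E\oplus\ell^2(\cB)\cong\ell^2(\cB)$ for every
$E\in\eC^\sigma_\cB$. Consequently, strictness has to be checked on this one
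object only. The unitaries below are those of \cite[Theorem 2.6]{MSS}.

\begin{lem}\label{one}
Let $\er\colon\eC^\sigma_\cB\to\eC^*_\cC$ be a $*$-functor whose restriction
to $\sB^a(\ell^2(\cB))$ is strict. Then $F=\er(\cB)$ is a correspondence
from $\cB$ to $\cC$, and $\er$ is naturally unitarily equivalent to $\er_F$.
\end{lem}

\begin{proof}
Let $k\colon E\to\ell^2(\cB)$ be an adjointable isometry, and let $(e_n)$ be
an approximate unit of $\sK(\ell^2(\cB))$. Then $\er(k^*e_nk)z\to z$ for all
$z\in\er(E)$, so $\sK(E)$ acts nondegenerately on $\er(E)$. For $E=\cB$ this
says that $F$ is a correspondence.

Identify $x\in E$ with the adjointable map $b\mapsto xb$ from $\cB$ to $E$,
and put $v_E(x\odot z)=\er(x)z$. This defines an isometry
$E\odot F\to\er(E)$, because $\er(x)^*\er(x')=\er(\AB{x,x'})$. Its range
contains the ranges of all $\er(xx'^*)=\er(x)\er(x'^*)$, so it is unitary.
Naturality is the identity $\er(ax)=\er(a)\er(x)$.
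\end{proof}

\begin{thm}[Eilenberg--Watts theorem]\label{EW}
Let $\er\colon\eC^\sigma_\cB\to\eC^*_\cC$ be a $*$-functor such that
$\er(\ell^2(\cB))$ has density less than $\cc$. Then $\er$ is naturally
unitarily equivalent to $\er_F$, where $F=\er(\cB)$. In particular, if $\cC$
is separable, this holds for every $*$-functor
$\eC^\sigma_\cB\to\eC^\sigma_\cC$.
\end{thm}

\begin{proof}
Since $\ell^2(\cB)\cong\ell^2(\cB)\oplus\ell^2(\cB)$, Corollary \ref{cases}
shows that Lemma \ref{one} applies.
\end{proof}

\begin{rem}
The bound is again optimal. The ultrapower along a free ultrafilter on $\N$
is a $*$-functor on Hilbert spaces. It sends $\C$ to $\C$ and $\ell^2$ to a
space of dimension $\cc$, so it is not of the form $\er_F$.
\end{rem}

For equivalences no bound on the density is needed, because the compact
operators on the standard module can be recognized algebraically.

\begin{prop}\label{compact}
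Let $\cA$ be $\sigma$-unital and stable. An element $a\in M(\cA)$ lies in
$\cA$ if and only if there are isometries $v_n\in M(\cA)$ such that
$\|v_n^*wa\|\to0$ for every $w\in M(\cA)$. Consequently, if $\cA'$ is also
$\sigma$-unital and stable, every $*$-isomorphism $M(\cA)\to M(\cA')$ maps
$\cA$ onto $\cA'$.
\end{prop}

\begin{proof}
For $a\in\cA$, take isometries with $\sum_nv_nv_n^*=1$ strictly. Conversely,
let $a$ be a contraction at distance $\delta>0$ from $\cA$, and let $(v_n)$
be any sequence of isometries. Choose $i_1<j_1<i_2<j_2<\cdots$ so that
$d_n=e_{j_n}-e_{i_n}$ satisfies
\[
\|hd_n\|,\ \|hv_nd_n\|\le2^{-n},\qquad
\|d_mv_m^*v_nd_n\|\le4^{-n}\ \ (m<n),\qquad \|d_n^2a\|\ge\delta/2 .
\]
The upper bounds hold once $i_n$ is large, since $h$, $hv_n$ and
$d_mv_m^*v_n$ lie in $\cA$. The lower bound then holds for large $j_n$,
since $(e_j-e_{i_n})^2a$ converges strictly to $(1-e_{i_n})^2a\in a+\cA$.

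As the $d_n$ are mutually orthogonal, these estimates show that
$w=\sum_nv_nd_n$ has bounded partial sums and converges strictly. They also
give $\|d_nv_n^*w-d_n^2\|\le n4^{-n}$. Hence
$\|v_n^*wa\|\ge\delta/2-n4^{-n}$, which does not tend to zero.
\end{proof}

\begin{thm}[Morita theorem]\label{Morita}
Let $\cB$ and $\cC$ be $\sigma$-unital. Every $*$-functor
$\er\colon\eC^\sigma_\cB\to\eC^\sigma_\cC$ that is an equivalence of
categories is naturally unitarily equivalent to $\er_F$ for a Morita
equivalence $F$ from $\cB$ to $\cC$.
\end{thm}

\begin{proof}
Put $G=\er(\ell^2(\cB))$, and choose $E$ with $\er(E)\cong\ell^2(\cC)$. By
polar decomposition the isomorphism can be taken unitary. Since $\er$
preserves finite direct sums, stabilization over $\cB$ and then over $\cC$
gives
\[
G\cong\er(\ell^2(\cB)\oplus E)\cong G\oplus\ell^2(\cC)\cong\ell^2(\cC).
\]
By Proposition \ref{compact}, the isomorphism
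$\er\colon\sB^a(\ell^2(\cB))\to\sB^a(G)$ maps $\sK(\ell^2(\cB))$ onto
$\sK(G)$. It is therefore strict, and Lemma \ref{one} applies with
$F=\er(\cB)$. Cutting down to the first coordinate shows that the left
action maps $\cB$ isomorphically onto $\sK(F)$. Finally, $F$ is full because
$\ell^2(\cB)\odot F\cong\ell^2(\cC)$ is.
\end{proof}

\begin{ex}\label{refl}
On the category $\eC^*_\cB$ considered in \cite{MSS}, an equivalence need
not be strict. Let $\cI=C_0([0,\omega_1))$ and
$\cB=M(\cI)=C([0,\omega_1])$, so that $\cB/\cI=\C$. A Hilbert $\cB$-module
$E$ embeds in the Hilbert $\cB$-module $\hat E=\sB^a(\cI,E\cI)$, and
$\hat E\cI=E\cI$. Thus $E/E\cI$ is a closed subspace of the Hilbert space
$\hat E/E\cI$. Let
\[
\er(E)=\{s\in\hat E:\AB{x,s}\in\cI\text{ for all }x\in E\}
\]
be the preimage of its orthogonal complement. For $a\in\sB^a(E_1,E_2)$ put
$\er(a)s=a\circ s$. This lies in $\er(E_2)$ because
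$\AB{x,a\circ s}=\AB{a^*x,s}$, and so $\er$ is a $*$-functor. Since
$\er(E)\cI=E\cI$, the modules $E$ and $\er(E)$ have the same $\hat E$.
Taking the orthogonal complement twice gives $\er(\er(E))=E$, naturally in
$E$. Hence $\er$ is an equivalence.

Now $\er(\cB)=\cI$ and $\er(\cI)=\cB$. If $\er$ were equivalent to some
$\er_F$, then $F\cong\cI$ as a Hilbert module, and all inner products of
$\cI\odot F$ would lie in $\cI$. This contradicts $\cI\odot F\cong\cB$. By
\cite[Theorem 2.6]{MSS}, $\er$ is not strict.
\end{ex}

\end{document}
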